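# Landau–Hopf cascades in high-dimensional dynamical systems: A limit theorem for random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a limit theorem for the early bifurcations of the random time-delay networks that Albers and Sprott studied numerically. Let the dimension $d$ and the width grow at polynomially related rates. With probability tending to one, the first bifurcation is a supercritical Neimark–Sacker bifurcation. In a window of relative width $(\log d)^{-1/2}$ above it, every hyperbolic $K$-species equilibrium of an explicit random replicator equation gives a normally hyperbolic $K$-torus of the network. We deduce the limit law of the second bifurcation, which is supercritical with probability strictly between $1/2$ and $1$. We also show that, for every $k$, a Landau–Hopf sequence of attracting tori $T^1\to T^2\to\dots\to T^k$ has probability bounded away from zero.

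*PACS:* 05.45.-a, 02.50.-r, 89.75.-k

---

Landau [1] and Hopf [2] pictured the onset of turbulence as the addition of one frequency after another. How often this happens in a large system chosen at random is a natural question. Albers and Sprott [3] examined about 500 random neural networks of dimension 64. They concluded that the likeliest route to chaos passes through Neimark–Sacker bifurcations, and they saw no torus of dimension above two. This paper has two aims. The first is to derive, with proof, the limit that governs the first bifurcation in their ensemble and the tori that follow it. The second is to compute from that limit. We find that tori of every dimension keep a positive probability as the dimension of the system grows.

Ruelle and Takens [4], and later Newhouse, Ruelle and Takens [5], showed that small perturbations of quasi-periodic flows with enough frequencies have strange attractors. This is a topological statement, and the computations of Grebogi, Ott and Yorke [6] indicate that three-frequency motion can still be common. Chenciner and Iooss [7] gave conditions under which one torus bifurcates into the next, and several consecutive steps have been observed in suitably tuned oscillators [8].

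For random networks, mean-field theory describes the chaotic phase [9,10], but does not resolve the individual bifurcations that precede it. These were studied through simulation and the circular law in [11,12,3]. The sequel [13] treats the first bifurcation through random matrices and polynomials, and leaves the delay networks to numerics. The closest analytical work is that of Kanter and collaborators [14,15]. They obtained quasi-periodic solutions of delay networks from the dominant Fourier components of the weights, and we start from the same idea. We know of no earlier limit law for a secondary bifurcation in these ensembles, or proof that attracting tori of higher dimension have non-vanishing probability.

The mechanism is as follows. The linearized network is a random trigonometric polynomial, and its highest crossings of the positive real axis become unstable first. These crossings form a Poisson process with relative gaps of order $1/\log d$. In a wide network the leading nonlinear term damps all modes equally, so it fixes their total power and leaves the shares free. The shares are decided by fluctuations of the cubic term, which are smaller by a factor $(\log d)^{-1/2}$. These fluctuations compete with the gaps when the gain exceeds its threshold by a fraction of order $(\log d)^{-1/2}$.

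Several tools are borrowed. Amplitude equations of Lotka–Volterra type for interacting Hopf modes are classical [16], and random replicator equations go back to Diederich and Opper [17]. Poisson limits for *small* values of random polynomials on the circle, and for nearby roots, appear in [18,19]. Like [19], we use Kac–Rice factorial moments. Passing from an approximately invariant manifold to a true one is the strategy of [20,21]. The difficulty here is that the spectral gap closes as $d$ grows, so the estimates must control all $d$ modes at once.

The maps we consider are those of [3]:

$$
x_t=\beta_0+\sum_{i=1}^n\beta_i\tanh\Big(sw_{i0}+s\sum_{j=1}^d w_{ij}x_{t-j}\Big). \tag{1}
$$

The $w_{ij}$ are independent standard normal variables. The numbers $\beta_0,\dots,\beta_n$ are bounded by a fixed constant, and $\sum_{i=1}^n\beta_i^2=n$. The rescaled uniform $\beta_i$ of [3] satisfy this with high probability (w.h.p.), and we condition on them. We let $d\to\infty$ with $d^\delta\le n\le d^{1/\delta}$ for some fixed $\delta>0$, and write

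$$
L=\log(d/4),\qquad s=\frac{1+\tau/\sqrt L}{\sqrt{ndL}}. \tag{2}
$$

To describe the limit, let $E_1>E_2>\dots$ be a Poisson process of intensity $e^{-x}dx$. Independently, let $G_{ab}$, $a,b\ge1$, be independent centered normal variables of variance $2-\delta_{ab}$. Consider the replicator equation

$$
\dot p_a=p_a\Big(f_a-\sum_bp_bf_b\Big),\qquad f_a=E_a+\tau\sum_bG_{ab}p_b. \tag{3}
$$

An *equilibrium with support $S$*, where $|S|=K<\infty$, is a probability vector $p$, positive exactly on $S$, for which $f_a$ has a common value $\lambda$ on $S$. Its Jacobian is $\tau(\operatorname{diag}p-pp^{\mathsf T})G_{SS}$, acting on vectors of sum zero. It is *hyperbolic* if the Jacobian has no eigenvalue on the imaginary axis and $f_l\ne\lambda$ for all $l\notin S$. Its *index* is

$$
\iota=\#\{\text{eigenvalues with positive real part}\}+2\,\#\{l\notin S:f_l>\lambda\}.
$$

This is finite, since $E_l\sim-\log l$ and $G_{lb}=O(\sqrt{\log l})$ almost surely. A *sink* is a hyperbolic equilibrium of index zero.

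**Theorem 1.** *The networks can be coupled with $(E,G)$ so that the following hold.*

*(a) W.h.p. the fixed point that starts at $\beta_0$ when $s=0$ is stable up to a value $s_1$, where it undergoes a nondegenerate supercritical Neimark–Sacker bifurcation. Moreover $(nds_1^2)^{-1}-L\to E_1$ in probability.*

*(b) Fix a finite set $S$ and a compact interval $\mathcal I\subset(0,\infty)$. Outside an event of probability $o(1)$, if (3) has a hyperbolic equilibrium with support $S$ for every $\tau\in\mathcal I$, then (1) has a continuous family of normally hyperbolic invariant $C^1$ tori of dimension $K$ for $\tau\in\mathcal I$. They have exactly $\iota$ unstable normal directions, and they attract a neighborhood if $\iota=0$. On them*

$$
x_t=\beta_0+n^{1/2}L^{1/4}\Big(\sum_{a\in S}\sqrt{2\tau p_a}\,\cos\phi_a(t)+o(1)\Big),
$$

*and the map $\phi(t)\mapsto\phi(t+1)$ differs in $C^1$ from a rigid rotation by less than any fixed power of $1/d$.*

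For the next statement, let $g$ be standard normal and, given $g$, let $D$ be normal with mean $-g$ and variance $2$. Let $\Phi$ be the standard normal distribution function, and put

$$
m(\tau,g)=\mathbb E[e^{\tau D_+}\mid g]=\Phi(g/\sqrt2)+e^{\tau^2-\tau g}\,\Phi\big((2\tau-g)/\sqrt2\big).
$$

**Theorem 2.** *(a) The equilibrium with support $\{1\}$ is a sink up to an almost surely finite value $\tau_2>0$, where its index jumps to two. We have*

$$
\mathbb P(\tau_2>\tau)=\mathbb E\,\frac1{m(\tau,g)}. \tag{4}
$$

*A branch of two-species equilibria meets it at $\tau_2$. With probability*

$$
\pi_2=\mathbb E\int_0^\infty\frac{\mathbb E[D_+e^{\tau D}\Phi(D/\sqrt3)\mid g]}{m(\tau,g)^2}\,d\tau\in(\tfrac12,1) \tag{5}
$$

*these are sinks that exist just above $\tau_2$. Otherwise they have index one and exist just below $\tau_2$.*

*(b) For every $k$, the following has a probability $\pi_k>0$. There are values $0=\tau_1<\dots<\tau_{k+1}$ and a continuous path of equilibria which, for each $j\le k$, is a sink with $j$ species on $(\tau_j,\tau_{j+1})$.*

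*(c) The expected number $\nu_K(\tau)$ of $K$-species sinks satisfies $\nu_1(\tau)=e^{-\tau^2/2}$ and $0<\nu_K(\tau)\le C_\tau^KK^{-K/2}$ for all $\tau>0$.*

Applying Theorem 1(b) to the countably many sets $S$ and rational intervals $\mathcal I$ transfers these equilibria to the network. In particular we obtain the following.

**Corollary.** *Fix $k$ and $\eta\in(0,1)$. With probability at least $\pi_k-o(1)$, the network has an attracting $j$-torus throughout the middle fraction $1-\eta$ of $(\tau_j,\tau_{j+1})$, for each $j=1,\dots,k$. The limiting amplitudes are continuous in $\tau$, and each new mode grows from zero.*

We begin the proofs with the linear part of the network. Put $b_i=\beta_i/\sqrt n$, $\kappa=s\sqrt{nd}$ and $\xi_t=s\sqrt d\,(x_t-\beta_0)$. Define

$$
W_i(\theta)=d^{-1/2}\sum_{j=1}^dw_{ij}e^{-\mathrm ij\theta},\qquad W_i(*)=d^{-1/2}\Big(w_{i0}+\beta_0\sum_{j=1}^dw_{ij}\Big),\qquad P=\sum_ib_iW_i.
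$$

The symbol $*$ lets us treat the bias as one more frequency. Equation (1) becomes

$$
\xi_t=\kappa\sum_ib_i\tanh\Big(\kappa n^{-1/2}W_i(*)+d^{-1/2}\sum_jw_{ij}\xi_{t-j}\Big). \tag{6}
$$

The polynomial $P$ has the law of $W_1$, and

$$
\mathbb E\,W_1(\theta)W_1(\theta')=\rho(\theta+\theta'),\qquad \rho(\theta)=\frac1d\sum_{j=1}^de^{-\mathrm ij\theta}.
$$

On the strip $\Sigma=\{|\operatorname{Im}\theta|\le4/d\}$ we have $|\rho(\theta)|\le C/(1+d\operatorname{dist}(\theta,2\pi\mathbb Z))$. By Gaussian tails on a fine grid, there is a $C_0$ such that each of $W_i$ and $P$ is bounded by $C_0\sqrt L$ on $\Sigma\cup\{*\}$, except with probability $(nd)^{-2}$. We work on the event that all these bounds hold. Cauchy's estimate then gives $|P^{(j)}|\le C_jd^j\sqrt L$ on smaller strips.

Call $\theta\in[0,\pi]$ a *crossing* if $P(\theta)$ is real and positive. List the crossings as $\theta_1,\theta_2,\dots$ in decreasing order of height $P(\theta_l)$, and set

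$$
\theta_{-l}=-\theta_l,\qquad E_l^d=P(\theta_l)^2-L,\qquad \Delta(\theta)=\sqrt L\,\big|P(\theta)-\sqrt L\big|.
$$

Below, $|k|$ is the $\ell^1$ norm of an integer vector and $e_l$ is a coordinate vector.

**Lemma 1.** *Fix $J$.*

*(a) The vector $(\theta_l,E^d_l)_{l\le J}$ converges in law. The limiting angles are independent and uniform on $(0,\pi)$, and independent of the limiting values $(E_l)_{l\le J}$.*

*(b) For $l\le J$, $L^{-1/2}P(\theta_l+z/d)\to\rho_\infty(z)=\int_0^1e^{-\mathrm izx}dx$ in probability, locally uniformly in $z\in\mathbb C$. W.h.p. no other crossing of height at least $0.9\sqrt L$ lies within $d^{-1/2}$ of $\theta_l$, and*

$$
\Big|P\Big(\sum_{l\le J}k_l\theta_l+z/d\Big)\Big|\le L^{1/4} \tag{7}
$$

*for all real $|z|\le L$ and all $|k|\le L^2$ other than $\pm e_1,\dots,\pm e_J$.*

*(c) W.h.p. every real $\theta$ with $\operatorname{Re}P(\theta)\ge\sqrt L-L^{1/6}$ and $|\operatorname{Im}P(\theta)|\le L^{1/6}$ lies within $4|\operatorname{Im}P(\theta)|/(d\sqrt L)$ of some $\theta_{\pm l}$. In particular, if $\Delta(\theta)\le L^{2/3}$, this distance is at most $4L^{-1/3}/d$, and $|E_l^d|\le C\Delta(\theta)$.*

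*(d) After an event of probability $o(1)$ is discarded, the expected number of $l$ with $E_l^d\ge-x$ is at most $Ce^x$, for all $x\le L^{3/4}$.*

*Proof.* Use a grid of mesh $1/(dL)$. At distance at least $L/d$ from $\pi\mathbb Z$ we have $\mathbb P(|P|>x)\le e^{-(1-o(1))x^2}$. At the remaining $O(L^2)$ grid points the bound $e^{-x^2/2}$ holds. So on any given arc of length $2d^{-1/2}$, w.h.p.

$$
\sup|P|\le0.8\sqrt L. \tag{8}
$$

We may therefore discard the $d^{-1/2}$-neighborhoods of $0$ and $\pi$.

Put $Z=P'/d+\mathrm iP/2$. Take finitely many of the remaining angles, mutually $d^{-1/2}$ apart. Summation by parts shows that the values of $P$ and $\sqrt{12}\,Z$ there have the covariance of independent standard complex normals, up to $O(d^{-1/2})$.

At a grid point, the probability that $|P|^2\ge(1-o(1))L$ and $|Z|\ge\sqrt L/10$ is thus at most $d^{-1.12+o(1)}$. W.h.p. this happens nowhere on the grid. By the bound on $P''$, it follows that $\operatorname{Im}P'\le-d\sqrt L/4$ within $c/d$ of every $\theta$ as in (c). The intermediate value theorem and the bound on $P'$ give (c).

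Now apply the Kac–Rice formula [22, Chapter 6] to the zeros of $\operatorname{Im}P$. For separated angles $t_a$ and heights $h_a\in[0.9\sqrt L,C_0\sqrt L]$, the joint intensity of crossings is the product of factors $\pi^{-1}e^{-h_a^2}\cdot h_ad/2$, up to a uniform factor $1+o(1)$. In the variables $x_a=h_a^2-L$ this is

$$
(1+o(1))\prod_a\pi^{-1}e^{-x_a}\,dx_a\,dt_a. \tag{9}
$$

The one-point case gives (d).

Conditioned on crossings at fixed distinct $t_a$ with bounded $x_a$, the polynomial has the form

$$
P^0(\theta)+\sum_a\big(c_a\rho(\theta-t_a)+\bar c_a\rho(\theta+t_a)\big),
$$

where $P^0$ is an unconditioned copy and $c_a-\sqrt L$ is bounded in probability. The Kac–Rice weight $\prod_a|\operatorname{Im}P'(t_a)|$, divided by its mean, tends to one in $L^2$. It therefore does not affect events of probability $1-o(1)$.

This representation gives the local limit $\rho_\infty$. On the real line, $\rho_\infty$ meets $[0.9,\infty)$ only at $z=0$, and does so transversally. Together with (8) for $P^0$ and the decay of $\rho$, this shows that the crossing is isolated in the sense of (b). For almost every tuple $(t_a)$, a Diophantine bound makes the $\rho$ terms $o(1)$ at the points in (7). On these $L^{O(1)}$ short arcs, $P^0=O(\sqrt{\log L})$.

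By dominated convergence, the expected number of separated tuples with bounded $x_a$ that violate (b) tends to zero. Isolated crossings are automatically separated, so by (9) their factorial moments converge to those of a Poisson process. With (d), this proves (a) and (b). ∎

We turn to the nonlinear terms. For odd $m$, their coefficients are

$$
T_m(\vartheta_1,\dots,\vartheta_m)=\sum_ib_i\prod_{r=1}^mW_i(\vartheta_r).
$$

From now on constants may be random, provided they are bounded in probability, and $o(1)$ means convergence in probability.

We shall use Bernstein's inequality in the following form. Let $Y_i$ be the same odd function of each row $(w_{ij})_j$, replaced by zero if the bound $C_0\sqrt L$ fails for that row. Then $Y_i$ is symmetric. If $|Y_i|\le L^{O(1)}$ and $\mathbb E|Y_i|^2\le v^2$, then, because $|b_i|\le Cn^{-1/2}$,

$$
\mathbb P\Big(\Big|\sum_ib_iY_i\Big|>Cv\sqrt x+n^{-1/3}\Big)\le4e^{-x},\qquad 1\le x\le L^{O(1)}. \tag{10}
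$$

**Lemma 2.** *Fix an odd $m$ and a finite set $S$.*

*(a) W.h.p. $|T_m|\le C_m\sqrt L$ on $(\Sigma\cup\{*\})^m$.*

*(b) There is a symmetric analytic function $H_m$, independent of $P$, such that w.h.p., uniformly on $\Sigma^m$,*

$$
T_m=\sum_rc_rP(\vartheta_r)+H_m+O(n^{-1/3}),\qquad c_r=\mathbb E\prod_{r'\ne r}W_1(\vartheta_{r'}). \tag{11}
$$

*Here $c_r$ is Wick's sum, over pairings, of products of values of $\rho$. Simultaneously for all real $\theta$,*

$$
|H_m(\vartheta_1,\dots,\vartheta_m)|\le C(1+\Delta(\theta))^{3/4} \tag{12}
$$

*whenever $|\vartheta_1-\theta|\le1/d$ and every other argument is within $1/d$ of some $\theta_a$, $a\in\pm S$.*

*(c) Jointly with Lemma 1(a), the variables $-(2-\delta_{ab})H_3(\theta_a,\theta_b,-\theta_b)$ converge in law to independent circular complex normals $\Gamma_{ab}$. These are independent of the limits in Lemma 1(a), and $G_{ab}=\operatorname{Re}\Gamma_{ab}$ has variance $2-\delta_{ab}$.*

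*Proof.* Part (a) is (10) on a net of $d^{O(1)}$ points.

For (b), let $g_j=\sum_ib_iw_{ij}$, take an independent copy $(g_j')$, and put $\tilde w_{ij}=w_{ij}+b_i(g'_j-g_j)$. This is a standard normal array independent of $P$, and $W_i=\tilde W_i+b_i(P-\tilde P)$. Define

$$
H_m=\sum_ib_i\Big(\prod_r\tilde W_i(\vartheta_r)-\sum_rc_r\tilde W_i(\vartheta_r)\Big).
$$

Expand $T_m$ in powers of $P-\tilde P$. Terms of degree at least two are bounded by $L^{O(1)}\sum|b_i|^3=O(n^{-1/2}L^{O(1)})$. The linear terms have coefficients $\sum_ib_i^2\prod_{r'\neq r}\tilde W_i(\vartheta_{r'})$. After truncation of the rows, Hoeffding's inequality on a net shows that these equal $c_r+O(n^{-1/2}L^{O(1)})$. This proves (11).

If $\Delta(\theta)>L^{2/3}$, then (12) follows from (a) and (11). For the other case, condition on $P$ and truncate the rows of $\tilde w$. Let $h_l$ be the supremum of $|H_m|$ when $|\vartheta_1-\theta_{\pm l}|\le2/d$ and the other arguments are as in (12). Bernstein's inequality bounds the $L^r$ norm of each value of $H_m$ by $C\sqrt r$, for $r\le L^2$. By Cauchy's formula and Minkowski's inequality, $h_l$ obeys the same bound. Hence $\mathbb P(h_l>x\mid P)\le Ce^{-cx^2}$ for $x\le L$.

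By Lemma 1(d), the probability that $h_l>R(1+|E_l^d|)^{2/3}$ for some $l$ with $E_l^d\ge-L^{3/4}$ is at most

$$
o(1)+C\sum_{j\ge1}e^{\,j-cR^2j^{4/3}}.
$$

The sum tends to zero as $R\to\infty$. Lemma 1(c) now gives (12).

For (c), condition on $P$ again. The $\tilde W_i(\theta_a)$ tend to independent standard complex normals $Z_a$. The summands of $H_3(\theta_a,\theta_b,-\theta_b)$ tend, with all moments, to $Z_a(|Z_b|^2-1-\delta_{ab})$. These variables are mutually orthogonal, have zero pseudo-covariances, and have mean square modulus $1+\delta_{ab}$. Lyapunov's central limit theorem completes the proof. ∎

By Skorokhod's theorem we choose the coupling so that the convergence in Lemmas 1(a) and 2(c) is almost sure. We can now treat the first bifurcation.

*Proof of Theorem 1(a).* Let $\kappa\le2L^{-1/2}$. For a constant sequence with $|\xi|\le n^{-1/2}$, the arguments of $\tanh$ in (6) are $O(\sqrt{L/n})$. Also $P(0),P(*)=O(1)$ and $\sum|b_i|\le\sqrt n$. The right side of (6) is therefore a contraction of this interval, which gives the branch of fixed points.

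Expand (6) about this branch. Its first three derivatives, evaluated on exponentials, are

$$
M(\theta)=\kappa\big(P(\theta)+O(n^{-1/3})\big),\qquad O(n^{-1/3}),\qquad -2\kappa T_3+O(n^{-1/3}).
$$

For the second derivative we used $\tanh''u=-2u+O(u^3)$ and Lemma 2(a). The error in $M$ is analytic on $\Sigma$, and its $\kappa$-derivative is also $O(n^{-1/3})$.

The number $e^{\mathrm i\theta}$ is an eigenvalue exactly when $M(\theta)=1$. By Lemma 1(c), a real solution requires $\theta$ to be within $o(1/d)$ of some $\theta_{\pm l}$, with $\kappa^{-1}=P(\theta_l)+O(n^{-1/3})$. By Lemma 1(b) and the implicit function theorem, there is exactly one such solution $(\theta,\kappa)$ for $\theta_1$. Since $E_1>E_2$, it and its conjugate come first. This gives the limit for $s_1$.

At this solution $\mathrm iM'(\theta)=(1+o(1))d/2$. The pair of eigenvalues is thus simple, and its modulus has $\kappa$-derivative $(2+o(1))/(d\kappa)>0$. W.h.p. there is no strong resonance, since $\theta_1$ is asymptotically uniform.

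In the normal form $A\mapsto e^{\mathrm i\theta}A(1+c|A|^2)$, matching the resonant cubic terms gives

$$
\mathrm iM'(\theta)\,c=-\kappa T_3(\theta,\theta,-\theta)+o(1)=-2+o(1),
$$

by (11) and (12). The quadratic terms contribute $o(1)$, because their denominators $1-M(0)$ and $1-M(2\theta)$ tend to one by (7). So $\operatorname{Re}c<0$, and the Neimark–Sacker theorem [16, Chapters 4 and 5] applies. ∎

The tori are built in three steps. We find a very accurate approximate torus, count its unstable directions, and then correct it. Assume the hypothesis of Theorem 1(b). All estimates are uniform in $\tau\in\mathcal I$. Put

$$
\epsilon=L^{-1/4},\qquad\sigma=L^{-1/3},\qquad N=L^{7/5}.
$$

For a real trigonometric polynomial $U(\phi)=\sum_{|k|\le N}U_ke^{\mathrm ik\cdot\phi}$ on $T^K$, use the submultiplicative norm $\|U\|=\sum(1+|k|)e^{\sigma|k|}|U_k|$. The sequences $\xi_t=U(\phi+t\omega)$ solve (6) if $U=\mathcal F(U,\omega)$, where

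$$
\mathcal F=\kappa\sum_ib_i\tanh u_i,\qquad u_i(\phi)=\kappa n^{-1/2}W_i(*)+\sum_kW_i(k\cdot\omega)U_ke^{\mathrm ik\cdot\phi}.
$$

For negative indices we set $\phi_{-a}=-\phi_a$, $\omega_{-a}=-\omega_a$ and $\Gamma_{-a,b}=\bar\Gamma_{ab}$. The quantities $A_a$, $p_a$ and $E_a$ are even in $a$.

**Lemma 3.** *W.h.p. there are frequencies $\omega_a=\theta_a+O(1/(dL))$ and a polynomial $U=U^0+V$, continuous in $\tau$, such that*

$$
U^0=\sum_{a\in\pm S}A_ae^{\mathrm i\phi_a},\qquad A_a^2=\frac{\tau p_a+o(1)}{2\sqrt L},\qquad\|V\|=O(\epsilon^5),
$$

*and $\|U-\mathcal F(U,\omega)\|_{C^1}\le d^C\exp(-L^{16/15})$.*

*Proof.* We first control the Taylor remainder. If $\|U\|\le L^{-1/5}$ and $|\operatorname{Im}\phi_a|\le\sigma$, then $|\operatorname{Im}u_i|\le C_0\sqrt L\,\sigma\|U\|=o(1)$. Let $R$ be $\tanh$ minus its Taylor polynomial of odd degree $m$. For $|\operatorname{Im}u|\le1$ we have $|R(u)|+|R'(u)|\le C_m|u|^m$.

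For deterministic $(\kappa,U,\omega,\phi,\vartheta)$, the variable $u_i(\phi)$ is Gaussian with mean square $O(L^{-2/5})$. These parameters have a net of mesh $d^{-C}$ with at most $\exp(L^{2K+1})$ points. By (10), w.h.p. and uniformly in all of them,

$$
\Big|\sum_ib_iR(u_i)\Big|+\Big|\sum_ib_iR'(u_i)W_i(\vartheta)\Big|\le C_mL^{K+1-m/5}\le L^{-3K-6},\qquad\vartheta\in\Sigma, \tag{13}
$$

once $m$ is fixed large enough.

Write $\omega_a=\theta_a+y_a/(dL)$ with $y$ bounded. Truncating a function to $|k|\le N$ gives a norm at most $CN^{K+1}$ times its supremum on the strip. By (13) and Cauchy's estimate in $\vartheta$, the truncated remainder and its first derivatives in $U$ and $y$ are $O(L^{-3})$.

By Lemma 2(a), each polynomial term of $\mathcal F$ is a multilinear map of norm $O(1)$, and terms containing the bias are $O(n^{-1/2})$. A derivative in $y$ costs at most a factor $CN/L=CL^{2/5}$, again by Cauchy's estimate.

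Now treat $(p,\lambda,y)$ as unknowns, with $p$ in a compact subset of the open simplex and $\lambda$ bounded. Put $\gamma(q)=1-q+2q^2$. Define the small number $q$ and the amplitudes by

$$
\kappa\sqrt L\,\gamma(q)=1-\frac{\lambda}{2L},\qquad A_a=\sqrt{qp_a/2}. \tag{14}
$$

Then $q=\tau/\sqrt L+O(1/L)$.

Let $V$ contain the modes $|k|\le N$ other than $\pm e_a$. On these modes $|1-\kappa P(k\cdot\omega)|\ge1/2$, by (7). The forcing produced there by $U^0$ is $O(\epsilon^5)$. Indeed, a cubic term that contributes to such a mode contains no pair of opposite frequencies, so by (11) and (12) its coefficient $\kappa T_3$ is $O(\kappa)=O(\epsilon^2)$. The nonlinearity has Lipschitz constant $O(\epsilon^2)$. The contraction principle therefore solves the equations for these modes, with $\|V\|=O(\epsilon^5)$. Differentiating them shows that the first derivatives of $V$ in $(p,\lambda,y)$ are $O(\epsilon^5L^{2/5})$.

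It remains to solve the equations for the modes $e_a$. Divide each by $A_a$. In $C^1$, the terms containing $V$ are $O(\epsilon^6L^{2/5})=o(1/L)$. The same holds for the $H_5$ terms and for all terms of degree at least seven. The pairings in (11) of degrees three and five give $-q\kappa P(\omega_a)$ and $2q^2\kappa P(\omega_a)$. Hence

$$
1=\kappa\gamma(q)P(\omega_a)+\kappa\sum_{b\in S}\Gamma_{ab}A_b^2+o(1/L).
$$

By Lemma 1(b), $P(\omega_a)=\sqrt L\,\big(1+(E_a-\mathrm iy_a+o(1))/(2L)\big)$, also in $C^1$. After multiplication by $2L$, the equations converge in $C^1$ to

$$
E_a+\tau\sum_{b\in S}\Gamma_{ab}p_b-\lambda-\mathrm iy_a=0,\qquad a\in S. \tag{15}
$$

The real parts are the equilibrium equations of (3), and the imaginary parts determine $y$. Hyperbolicity makes this solution nondegenerate. The implicit function theorem gives a nearby solution of the truncated problem, continuous in $\tau$.

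Finally, $\mathcal F$ is analytic and $O(\sqrt n)$ on the strip of width $\sigma$. Its modes with $|k|>N$ thus have total $C^1$ norm at most $d^Ce^{-\sigma N}$. ∎

For the second step, linearize (6) along $U(\phi+t\omega)$. This gives a linear equation $v=\mathcal Lv$ with lags $1,\dots,d$. Let $\ell^2_\alpha$ be the space of sequences for which $v_te^{-\alpha t/(dL)}$ is square summable on $\mathbb Z$.

We use a standard fact [23; 24, §7.6]. A first-order difference operator with bounded, possibly singular, coefficients is invertible on $\ell^2(\mathbb Z)$ exactly when the equation has an exponential dichotomy. The kernel of the inverse is then the Green function of the dichotomy, and it determines the projections. So if $I-\mathcal L$ is invertible on $\ell^2_\alpha$, the $d$-dimensional system has a dichotomy at the rate $\alpha/(dL)$. Let $\operatorname{ind}(\alpha)$ be the rank of its unstable projection. This rank is constant along norm-continuous paths of invertible operators.

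**Lemma 4.** *Form the list consisting of*

- *the number $0$, taken $K$ times;*
- *the numbers $2\operatorname{Re}\mu$, for the eigenvalues $\mu$ of the Jacobian of the equilibrium;*
- *the numbers $f_l-\lambda$, $l\notin S$, each taken twice.*

*If $\alpha$ avoids this list for $\tau\in\mathcal I$, then w.h.p. $I-\mathcal L$ has an inverse of norm $O(L)$ on $\ell^2_\alpha$, uniformly in $\phi$. Moreover $\operatorname{ind}(\alpha)$ is the number of entries greater than $\alpha$.*

*Proof.* We work with the Fourier transform $\hat v(\theta)$, so symbols are evaluated at $\vartheta=\theta-\mathrm i\alpha/(dL)$. The phases $e^{\mathrm ik\cdot\phi}$ affect no bound, and they only conjugate the matrices below by diagonal unitaries. We omit them.

*The operator.* Expand $\tanh'u=1-u^2+\frac23u^4-\cdots$. Terms of degree at least six, and terms containing $V$ or the bias, have operator norm $O(\epsilon^6)$ by Lemma 2(a). So does the remainder, since by (13) its $k$th Fourier coefficient in $\phi$ is a multiplier bounded by $L^{-3K-6}e^{-\sigma|k|}$. Inserting (11) in the other terms gives

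$$
2L(I-\mathcal L)=\mathcal D-\mathcal H-\sum_{a,b\in\pm S}C_{ab}\mathcal R_{ab}. \tag{16}
$$

The three parts are as follows.

- $\mathcal D$ is multiplication by $2L(1-\kappa\gamma(q)P(\vartheta))$. By (14), its modulus is at least $2\Delta(\theta)-C$.
- Up to an operator of norm $O(L^{-1/2})$, $\mathcal H$ is a finite sum of multipliers followed by frequency shifts $k\cdot\omega$ with $|k|\le4$. The cubic multipliers are $-2L\kappa A_aA_bH_3(\vartheta,\omega_a,\omega_b)$, with shift $\omega_a+\omega_b$. The quintic ones are $O(L^{-1/2})H_5$. By (12), all are bounded by $C(1+\Delta)^{3/4}$.
- $\mathcal R_{ab}$ multiplies by $\rho(\vartheta-\omega_b)$ and shifts by $\omega_a-\omega_b$. Its coefficient is $C_{ab}=4L\kappa\gamma'(q)A_aA_bP(\omega_a)$.

The matrix $(C_{ab})$ is large but has rank one. With $r=(\sqrt{p_a})_{a\in\pm S}$, it equals $-\sqrt L\,r_1r_2^*$, where $r_1\to2\tau r$ and $r_2\to r$.

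*The resonant frequencies.* For $1\le|l|\le J$ let $I_l$ be the window $|\theta-\omega_l|\le L^{-1/4}/d$, where $\omega_l=\theta_l$ and $y_l=0$ if $l\notin\pm S$. Let $\Omega$ be the union of the windows. By Lemma 1(c), $\Delta\ge\min(L^{2/3},|E_J^d|/C)$ off $\Omega$ once $E^d_J<0$.

The constants so far do not depend on $J$. We can therefore choose $J\geq\max S$ so large that, off $\Omega$, $|\mathcal D|\ge1+\Delta$ and the bounds on the multipliers of $\mathcal H$ add up to at most $(1+\Delta)/4$. We also require $f_l-\lambda<\alpha$ for $l>J$.

Two further facts follow from Lemma 1. First,

$$
\sqrt L\,|\rho(\vartheta-\omega_b)|=o(1+\Delta(\theta))\qquad\text{for }\theta\notin I_b,\ |b|\le J. \tag{17}
$$

Indeed, either $\Delta>L^{2/3}$, or $\theta$ is near a different high crossing and so at distance at least $d^{-1/2}/2$ from $\omega_b$. Second, by (7), each shift in $\mathcal H$, and its inverse, carries a window either exactly onto a window or into the set where $\Delta\ge L/2$.

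*The blocks.* On $I_l$ use the coordinate $\zeta=\alpha+\mathrm i\,dL(\theta-\omega_l)$. There $1+\Delta\le C_J(1+|\zeta|)$, and by Lemma 1(b),

$$
\mathcal D=\zeta-(E_l-\lambda-\mathrm iy_l)+o(1+|\zeta|).
$$

Collect the terms of (16) that map $\Omega$ to itself. A window with $l\notin\pm S$ is coupled only to itself. Up to $o(1+|\zeta|)$ its block is the scalar

$$
\zeta-\Big(E_l-\lambda+\tau\sum_{b\in S}\Gamma_{lb}p_b\Big), \tag{18}
$$

whose root has real part $f_{|l|}-\lambda$.

On the windows in $\pm S$, the limit of $\mathcal H$ is the diagonal matrix with entries $\tau\sum_b\Gamma_{ab}p_b$, plus the matrix $B_{ab}=\tau\sqrt{p_ap_b}\,\Gamma_{a,|b|}$. The diagonal terms cancel by (15). Up to $o(1+|\zeta|)$ this leaves the $2K\times2K$ block

$$
\zeta-B+\sqrt L\,r_1r_2^*. \tag{19}
$$

Let $B_0$ be the compression of $B$ to $r^\perp$. It vanishes on the $K$-dimensional space $v_{-a}=-v_a$. On the quotient, in the coordinates $\sqrt{p_a}(v_a+v_{-a})$, it is twice the Jacobian of (3). So the real parts of its eigenvalues are the first two items of the list.

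Each block is bounded below by $c(1+|\zeta|)$. This is clear for (18). Suppose that (19) maps unit vectors $v$ to vectors of size $o(1+|\zeta|)$. Multiplying by $r_2^*$ gives

$$
(\zeta+\sqrt L\,r_2^*r_1)\,r_2^*v=O(1)+o(|\zeta|).
$$

Since $r_2^*r_1\to4\tau$ and $\operatorname{Re}\zeta=\alpha$, the first factor has modulus at least $c(|\zeta|+\sqrt L)$. Thus $r^*v\to0$. Projecting onto $r_1^\perp$ removes the rank-one term and gives $(\zeta-B_0)v_\perp=o(1+|\zeta|)$, where $v_\perp$ is the component in $r^\perp$. Hence $v_\perp\to0$ as well, a contradiction.

*The a priori bound.* Split $v=v_1+v_2$ into parts with spectrum on and off $\Omega$. Put $h=2L(I-\mathcal L)v$ and $\|v\|_*=\|(1+\Delta)\hat v\|_2$. The multipliers of $\mathcal H$ that enter $\Omega$ from outside act where $\Delta\ge L/2$, so they are $o(1+\Delta)$. With (17), this gives

$$
c\|v_1\|_*\le\|\hat h\|_2+o(1)\|v\|_*,\qquad \|v_2\|_*\le\|\hat h\|_2+\tfrac12\|v_2\|_*+C\|v_1\|_*.
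$$

Therefore

$$
\|v\|_*\le C\|\hat h\|_2. \tag{20}
$$

*The count.* By (17), the proof of (20) allows us to add terms $\mathcal R_{ab}$, $|a|,|b|\le J$, with coefficients $O(\sqrt L)$, provided the blocks keep their lower bound. Such terms also have lags $1,\dots,d$. We use them for three deformations.

1. Interpolate linearly from $\mathcal H$ to the combination of the $\mathcal R_{ab}$ with the same limiting blocks, and from $(r_1,r_2)$ to $(2\tau r,r)$.
2. Conjugate (19) along a path of unitary matrices until $r$ lies on a coordinate axis and $B_0$ is triangular.
3. Shrink the off-diagonal entries of $B$ to zero.

The spectrum of $B_0$ never changes, so (20) holds uniformly along the path. At the end the operator is multiplication by a polynomial $Q$ in $e^{-\mathrm i\vartheta}$, and (20) shows that it is invertible. By the method of continuity, every operator on the path is invertible and has the same index.

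That index is the number of zeros of $Q$ in the disc of radius $e^{-\alpha/(dL)}$. On $I_l$ we have $Q=(1+o(1))(\zeta-\zeta_l)$. The $\zeta_l$ are the roots of (18), the eigenvalues of $B_0$, and $-4\tau\sqrt L$.

Compare $Q$ with $Q_*=2L(1-\kappa_*P)$, where $\kappa_*^{-2}=L+E_1+|\alpha|+1$. For $0\le\kappa'\le\kappa_*$, the function $1-\kappa'P$ has no real zero, by the definition of $\theta_1$. So $Q_*$ has no zero in the closed unit disc. On the windows, $Q_*=(1+o(1))(\zeta-\zeta_l^*)$ with $\operatorname{Re}\zeta_l^*\le-|\alpha|-1$, and off them $|Q_*|\ge2\Delta-C$. These estimates hold for all weights between $0$ and $\alpha$. Hence $Q_*$ has no zero in our disc either.

Off $\Omega$ we have $|Q/Q_*-1|<1/2$ if $J$ was chosen large enough. Across $I_l$, the argument of $(\zeta-\zeta_l)/(\zeta-\zeta_l^*)$ changes by $-2\pi+o(1)$ if $\operatorname{Re}\zeta_l>\alpha$, and by $o(1)$ otherwise. Since $e^{-\mathrm i\vartheta}$ runs clockwise, the argument principle gives the stated count. ∎

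The third step uses the fact that the error in Lemma 3 is smaller than every power of $1/d$, while Lemma 4 loses only powers of $d$.

*Proof of Theorem 1(b).* Call a quantity *tame* if it is $d^{O(1)}$, and *negligible* if it is smaller than every power of $1/d$. Let $F:\mathbb R^d\to\mathbb R^d$ be the map defined by (6), and put $X(\phi)=(U(\phi-j\omega))_{j=1}^d$. The derivatives of $F$ and $X$ of any fixed order are tame.

The vectors $(e^{-\mathrm ij\omega_a})_j$, $a\in\pm S$, are asymptotically orthogonal, and $\|V\|=o(\epsilon)$. So $X/(\epsilon\sqrt d)$ is $C^1$-close to a standard embedding of $T^K$. By Lemma 3, the $C^1$ norm of $F\circ X-X(\cdot+\omega)$ is at most $d^C\exp(-L^{16/15})$.

Choose $\alpha>0$ below the moduli of all nonzero entries of the list in Lemma 4, and $\alpha'$ above all entries. Then

$$
\operatorname{ind}(-\alpha)=\iota+K,\qquad\operatorname{ind}(\alpha)=\iota,\qquad\operatorname{ind}(\alpha')=0.
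$$

Passing from the scalar equation to the first-order system costs a tame factor, so all three Green functions are tame in their weights. By the resolvent identity, so are their derivatives in $\phi$.

The dichotomies at $\pm\alpha$ split $\mathbb R^d$ into stable, center and unstable bundles for the cocycle $DF(X(\phi))$ over the rotation. The last two have ranks $K$ and $\iota$. The frame $DX$ is tame and invariant up to a negligible error. Summing this error against the Green functions shows that its stable and unstable components are negligible. The center bundle is therefore negligibly close to the tangent bundle of $X$.

Let $t_*=\lceil C_1dL^2\rceil$ with $C_1$ large. Over $t_*$ steps, the stable part $A_s$ and the unstable part $A_u$ of the cocycle satisfy $\|A_s\|,\|A_u^{-1}\|\le1/d$. The dichotomy at $\alpha'$ shows that the whole cocycle is tame up to time $t_*$. Hence the first two derivatives of $F^{t_*}$ are tame at negligible distance from the torus.

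Use coordinates $X(\phi)+v_s+v_u$ on the tube $|v_s|,|v_u|\le\eta_d=\exp(-L^{31/30})$. In them $F^{t_*}$ reads

$$
(\phi,v_s,v_u)\mapsto\big(\phi+t_*\omega,\ A_s(\phi)v_s,\ A_u(\phi)v_u\big)+(R_c,R_s,R_u). \tag{21}
$$

The remainders have size $o(\eta_d)$ and negligible first derivatives. The $\phi$-derivatives of $A_sv_s$ and $A_uv_u$ are negligible as well.

We regard $v_s,v_u$ as vectors in $\mathbb R^d$ and insert the bundle projections where needed. With $\phi$ lifted to $\mathbb R^K$, a full orbit $z_j=(\phi_j,v_{s,j},v_{u,j})$ in the tube with prescribed $\phi_0$ is a solution of

$$
\begin{aligned}
\phi_j&=\phi_0+jt_*\omega+\textstyle\sum_{0\le l<j}R_c(z_l),\\
v_{s,j}&=A_s(\phi_{j-1})v_{s,j-1}+R_s(z_{j-1}),\\
v_{u,j}&=A_u(\phi_j)^{-1}\big(v_{u,j+1}-R_u(z_j)\big),
\end{aligned}
$$

where the sum means $-\sum_{j\le l<0}$ for $j<0$. The right side preserves the tube and is a contraction in the norm $\sup_j2^{-|j|}|z_j|$. So there is exactly one such orbit, and it is Lipschitz in $\phi_0$. The right side also contracts with weight $4^{-|j|}$, in which the Taylor remainders are quadratic in the increment of $\phi_0$. This gives $C^1$ dependence.

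The maximal invariant set in the tube is therefore a $C^1$ graph over $T^K$. Its height and slope are negligible, and it is continuous in $\tau$. Uniqueness also holds in a tube larger by any tame factor, which contains the image of the graph under $F$. So the graph is invariant under $F$ itself.

The derivative of (21) is negligibly close to $\operatorname{diag}(I,A_s,A_u)$. The cone criterion gives normal hyperbolicity with $\iota$ unstable directions. If $\iota=0$, the tube is mapped into itself and the torus attracts it. The closeness to a rotation follows from the negligible height and slope. Undoing the scaling in Lemma 3 gives the formula for $x_t$. ∎

What remains is a calculation with the limit (3). We take the second bifurcation first, and then the later ones.

*Proof of Theorem 2.* (a) Put $g=G_{11}$ and $D_l=G_{l1}-g$. At the equilibrium with support $\{1\}$,

$$
f_l-\lambda=E_l-E_1+\tau D_l.
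$$

Condition on $g$ and on $x=e^{-E_1}$, which is a standard exponential variable. The values of $\tau$ at which these quantities turn positive, marked by $D_l$, form a Poisson process. Its intensity is $xD_+e^{\tau D}\,d\tau$ times the law of $D$. The expected number of points before $\tau$ is $x(m(\tau,g)-1)$. Averaging $e^{-x(m-1)}$ over $x$ gives (4). Since $m(0,g)=1$ and $m\to\infty$, we have $0<\tau_2<\infty$. Almost surely a single mode $l$ is responsible.

The variable $D'=G_{ll}-G_{1l}$ is normal with variance $3$ and is independent of this selection. On the support $\{1,l\}$ the equilibrium and its eigenvalue are

$$
p_l=\frac{(\tau-\tau_2)D_l}{\tau(D_l-D')},\qquad \tau p_1p_l(D'-D_l).
$$

Near $\tau_2$, all other modes have fitness below $\lambda$. So we get a sink above $\tau_2$ if $D'<D_l$, and an equilibrium of index one below $\tau_2$ if $D'>D_l$. The first case has conditional probability $\Phi(D_l/\sqrt3)$, which lies in $(\frac12,1)$ because $D_l>0$. The identity $\int_0^\infty xe^{-xm}dx=m^{-2}$ gives (5).

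(b) First suppose that the leading $k\times k$ block of $G$ is $-I$, and ignore the modes beyond $k$. On the support $\{1,\dots,j\}$ the equilibrium is

$$
\tau p_a=E_a-\lambda,\qquad\lambda=\frac1j\Big(\sum_{a\le j}E_a-\tau\Big).
$$

Mode $j$ enters at $\tau_j=\sum_{a<j}(E_a-E_j)$. These values increase strictly, and no mode leaves. Put $\tau_{k+1}=\tau_k+1$.

For nearby $G$, the quantities $\tau p_a$ and $f_l-\lambda$ on each support are affine in $\tau$, with coefficients continuous in $(E,G)$. At $G=-I$ their slopes all equal $1/j$. The sequence of entries therefore persists on an open set of $(E_a,G_{ab})_{a,b\le k}$, and consecutive branches agree at each entry.

We may take this set bounded, with the symmetric part of $G$ negative definite. On vectors of sum zero, the Jacobian is then a positive definite matrix times a matrix with negative definite symmetric part. All its eigenvalues have negative real part.

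This open set has positive probability. On it, $\tau_{k+1}\le\bar\tau$ and $\lambda\ge\underline\lambda$ along the path, for some constants. The number of $l>k$ with $E_l+\bar\tau\max_{b\le k}|G_{lb}|\ge\underline\lambda$ is conditionally Poisson, with mean at most

$$
e^{-\underline\lambda}\,\mathbb E\exp\big(\bar\tau\max_{b\le k}|G_{k+1,b}|\big)<\infty.
$$

With positive probability there is no such $l$, and the path consists of sinks between the entries.

(c) Use the Mecke formula to sum over $K$-element subsets of the Poisson process. Change variables from $(E_a)_{a\le K}$ to $(\lambda,p_1,\dots,p_{K-1})$ by $E=\lambda\mathbf 1-\tau Gp$. The Jacobian determinant has modulus $K\tau^{K-1}|\det G_\perp|$, where $\perp$ denotes compression to vectors of sum zero.

The probability that no other mode has $f_l>\lambda$ is $\exp(-e^{-\lambda+\tau^2\|p\|_2^2})$. Its integral against $e^{-K\lambda}d\lambda$ is $(K-1)!\,e^{-K\tau^2\|p\|_2^2}$.

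The remaining weight is $\exp(\tau\sum_{a,b}G_{ab}p_b)$. It has mean $\exp((K-\frac12)\tau^2\|p\|_2^2)$, and it shifts $G$ by $2\tau\mathbf 1p^{\mathsf T}-\tau\operatorname{diag}p$. The first part of the shift changes neither $G_\perp$ nor the Jacobian of (3). Writing $G'=G-\tau\operatorname{diag}p$, we obtain

$$
\nu_K(\tau)=\tau^{K-1}\int e^{-\tau^2\|p\|_2^2/2}\;\mathbb E\big[\,|\det G'_\perp|\,;\ \text{the Jacobian for }G'\text{ is stable}\big]\,dp_1\cdots dp_{K-1}.
$$

For $K=1$ this is $e^{-\tau^2/2}$. It is always positive, because $G'$ is near $-I$ with positive probability. The arithmetic–geometric mean inequality for singular values gives $\mathbb E|\det G'_\perp|\le(C_\tau\sqrt K)^{K-1}$. The simplex has volume $1/(K-1)!$, and the upper bound follows. ∎

The table collects the transitions along the branch that starts at the fixed point.

| Bifurcation | First | Second, supercritical | Second, subcritical | $k$th of a Landau–Hopf sequence |
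|---|---|---|---|---|
| Location | $s^{-2}=nd(L+E_1+o(1))$ | $\tau_2$ | $\tau_2$ | $\tau_k$ |
| Probability in the limit | $1$ | $\pi_2\in(\frac12,1)$ | $1-\pi_2$ | $\pi_k>0$ |
| Outcome | attracting $T^1$ | attracting $T^2$ | $T^1$ meets a saddle $T^2$ and loses stability | attracting $T^k$ |

For wide networks this proves the assertion of [3] that the first bifurcation is of Neimark–Sacker type. It also shows that the circle next loses stability to a new frequency, with probability tending to one. Two features are absent from the picture in [3]. A positive fraction of second bifurcations are subcritical, and attracting tori of dimension three and higher have non-vanishing probability. Theorem 2(c) shows that high dimensions are nevertheless rare among these tori. For scale, at $n=32$ and $d=64$ the value $(ndL)^{-1/2}$ is $0.0133$. The example in [3] has its first bifurcation at $0.0135$, and its second corresponds to $\tau\approx1.8$.

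There is no conflict with Newhouse, Ruelle and Takens. The motion on our tori need not be exactly quasi-periodic, and it may contain strange attractors. But its Lyapunov exponents along the torus are smaller than every power of $1/d$. Over any polynomial time it cannot be told from a rotation.

The theorems leave several questions open:

i. They do not resolve the shrinking parameter intervals around the transitions, where the fine structure of quasi-periodic bifurcations is expected.

ii. They do not estimate basins of attraction or exclude other attractors.

iii. They transfer only the equilibria of (3) to the network, so the final onset of chaos is not proved here.

iv. They give no rate of convergence. The expansion is in powers of $1/\log d$, so probabilities at $d=64$ may be far from their limits.

v. They do not cover networks whose width stays bounded as $d$ grows.

Within these limits, the early route in this ensemble is described by one random equation, which does not depend on the output weights or on the ratio of width to dimension. That equation gives every finite segment of the Landau–Hopf sequence a positive probability.
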